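\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Bow}{\mathcal{D}_{\bowtie}}
\newcommand{\Pow}{\mathfrak{P}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\xe}{\boldsymbol{e}}
\newcommand{\xf}{\boldsymbol{f}}
\newcommand{\xu}{\boldsymbol{u}}
\newcommand{\vx}{\mathsf{x}}
\newcommand{\vy}{\mathsf{y}}
\newcommand{\seq}[1]{\langle{#1}\rangle}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\jzu}{$\langle\vee,0,1\rangle$}
\DeclareMathOperator{\Con}{Con}

\begin{document}

\title[An elementary proof of the T\r uma--Wehrung theorem]
{An elementary proof of the T\r uma--Wehrung theorem on congruence
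liftings of Boolean diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
J. T\r uma and F. Wehrung found a diagram $\Bow$ of eight finite Boolean
semilattices with the following property. A variety in which $\Bow$ has
a congruence lifting contains an algebra whose congruence lattice has
$M_3$ as a $0$,$1$-sublattice, and it satisfies no nontrivial congruence
lattice identity. Their proof of the second assertion rests on deep
results of K.\,A. Kearnes and \'A. Szendrei about weak difference terms
and affine algebras. We give a short proof of the whole theorem in which
these results are replaced by an elementary lemma on tolerances. The
argument also yields a stronger conclusion: the variety has no Taylor
term.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

In 1985, P. Pudl\'ak \cite{Pudl} asked whether distributive semilattices
and their embeddings can be represented, functorially, by the compact
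congruences of lattices. J.~T\r uma and F.~Wehrung \cite{TuWe} showed
that this already fails for one finite diagram $\Bow$ of finite Boolean
semilattices. Their main theorem \cite[Theorem~4.1]{TuWe} says much more:
a variety that lifts $\Bow$ has a congruence lattice with a
$0$,$1$-sublattice $M_3$, and it satisfies no nontrivial congruence
lattice identity. Some restriction on the variety is needed, as
P.~Gillibert \cite{Gill} later lifted $\Bow$ by groupoids. See
\cite[Section~8]{Wehr} for a survey.

The copy of $M_3$ is obtained in \cite{TuWe} by a direct calculation.
The assertion about identities is the hard part. Its proof uses two deep
theorems of K.\,A. Kearnes and \'A.~Szendrei
\cite[Corollaries~4.11 and~4.12]{KeSz}: a variety with a nontrivial
congruence identity has a weak difference term, and its Abelian algebras
are affine. These are combined with a permutability argument, the
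Hamiltonian property of affine algebras, and two further results on
Abelian algebras. We know of no later proof that avoids the
Kearnes--Szendrei theorems.

In the present paper we do without all of these tools. Their place is
taken by Lemma~\ref{L:Tol}, whose proof takes a few lines: in the presence
of a Taylor term, a tolerance that meets a central congruence trivially
generates a congruence that meets it trivially. Three applications of
this lemma show that no variety with a Taylor term lifts $\Bow$, see
Theorem~\ref{T:Main}. This suffices, because the passage from a congruence
identity to a Taylor term is classical and easy. We include it as
Lemma~\ref{L:Taylor}, so the only theorem that our proof quotes is
P.\,M. Whitman's \cite{Whit}: \emph{every lattice embeds into the lattice
of all equivalence relations on some set}.

Several ingredients are borrowed. The algebra $U$ of
Section~\ref{S:Proof} and the idea of seeking a contradiction in the
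bottom arrow of the lifting come from \cite{TuWe}, and
Lemma~\ref{L:M3} is a streamlined version of the calculation made there.
The device of combining the Taylor identities with the term condition,
one argument place at a time, is taken from Kearnes and Szendrei
\cite[Section~4]{KeSz} and from Kearnes and E.\,W. Kiss
\cite[Chapter~3]{KeKi}. These are the closest antecedents of
Lemma~\ref{L:Tol} and of Step~1 in Proposition~\ref{P:Square}, and we
claim no priority for those two auxiliary facts. The congruences
$\Delta_\theta$ are standard in commutator theory, see \cite{FrMc}. Our
contribution is Proposition~\ref{P:Square} and the resulting proof of the
theorem.

\section{Basic concepts}\label{S:Basic}

Algebras are nonempty. The least and the largest congruence of an
algebra~$C$ are written $\zero_C$ and $\one_C$. For a homomorphism
$f\colon C\to D$, the map $\Con f\colon\Con C\to\Con D$ sends a congruence
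to the congruence generated by its image. A \emph{lifting} in a
variety~$\VV$ of a diagram of finite semilattices is a diagram in~$\VV$,
with the same index poset, whose image under $\Con$ is naturally
isomorphic to the given diagram. A \emph{nontrivial congruence lattice
identity} of~$\VV$ is a lattice identity that holds in $\Con C$ for every
$C\in\VV$ and fails in some lattice. We identify $n$ with
$\set{0,\dots,n-1}$ and write $\Pow(n)$ for its powerset.

A \emph{tolerance} of $C$ is a reflexive and symmetric subalgebra $T$
of~$C^2$. Then $T\circ T$ is also a tolerance, and the transitive closure
of~$T$ is a congruence.

A congruence $\alpha$ of $C$ is \emph{central} if
\begin{equation}\label{Eq:Central}
s(\vec a,\vec c)=s(\vec b,\vec c)\ \Longrightarrow\
s(\vec a,\vec d)=s(\vec b,\vec d)
\end{equation}
for every term $s$ and all tuples $\vec a$, $\vec b$, $\vec c$, $\vec d$
in $C$ such that $\vec a\equiv_\alpha\vec b$ componentwise. In that case
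the restriction of $\alpha$ to any subalgebra is central, and so is the
product congruence $\zero_C\times\alpha$ of~$C^2$.

A term $t$ is \emph{idempotent} in an algebra, or in a variety, if
$t(\vx,\dots,\vx)\approx\vx$ holds there. An idempotent $n$-ary term $t$
is a \emph{Taylor term} if, for each $i<n$, some identity
$t(\dots)\approx t(\dots)$ holds in which every argument is $\vx$
or~$\vy$, and place~$i$ is occupied by $\vx$ on the left and by $\vy$ on
the right. We call it the $i$th \emph{Taylor identity}.

\section{Varieties with a Taylor term}\label{S:Taylor}

The first lemma is well known. It combines the method of A.\,F. Pixley
\cite{Pixl} and R.~Wille \cite{Will} with an argument of W. Taylor
\cite{Tayl}.

\begin{lemma}[classical]\label{L:Taylor}
A variety $\VV$ with a nontrivial congruence lattice identity has a Taylor
term.
\end{lemma}

\begin{proof}
We may assume that $\VV$ is nontrivial. By Whitman's theorem, some lattice
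inequality $p\leq q$ holds in all congruence lattices of~$\VV$ but fails
for a tuple $\vec\rho$ of equivalence relations on a set~$X$. Pick
$\seq{a,b}\in p(\vec\rho)\setminus q(\vec\rho)$. We use twice the
following fact, immediate by induction on the lattice term~$r$: a map
that carries each equivalence relation $\tau_k$ into an equivalence
relation $\tau'_k$ carries $r(\vec\tau)$ into $r(\vec\tau')$.

Let $F(X)$ be the free algebra of $\VV$ on $X$, and let $\sigma_k$ be the
kernel of the natural map $F(X)\to F(X/\rho_k)$. As
$\rho_k\subseteq\sigma_k$, we get
$\seq{a,b}\in p(\vec\sigma)\subseteq q(\vec\sigma)$. Joins are witnessed
by finite chains, so $\seq{a,b}\in q(\vec\sigma|_W)$ for a finite set
$W\subseteq F(X)$ containing $a$ and~$b$. Every $\sigma_k$ lies in the
kernel of $F(X)\to F(\set{\vx})$, so we may take $W$ inside the block
of~$a$ modulo that kernel. Thus the elements of $W$ are given by
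idempotent terms.

Two idempotent terms $s$ and $s'$ both arise, by identification of
variables, from the idempotent term $s(s'(\dots),\dots,s'(\dots))$ with
all variables distinct. Hence there is one idempotent term~$t$, say
$n$-ary, such that each $w\in W$ equals $t(\vec x_w)$ for some
$\vec x_w\in X^n$. We choose $\vec x_a=\seq{a,\dots,a}$ and
$\vec x_b=\seq{b,\dots,b}$.

Let $i<n$. The map $w\mapsto x_{w,i}$ from $W$ to $X$ fixes $a$ and $b$,
and $\seq{a,b}\notin q(\vec\rho)$. So there are $k$ and
$v\equiv_{\sigma_k}w$ in~$W$ with $x_{v,i}\not\equiv_{\rho_k}x_{w,i}$.
Then $t(\vec x_v/\rho_k)\approx t(\vec x_w/\rho_k)$ is an identity
of~$\VV$ with different variables in place~$i$. Substituting $\vx$ for
$x_{v,i}/\rho_k$ and $\vy$ for all other variables gives an $i$th Taylor
identity.
\end{proof}

The next lemma is the only place where the Taylor identities are applied.

\begin{lemma}\label{L:Tol}
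Let $C$ be an algebra with a Taylor term, let $\alpha$ be a central
congruence of~$C$, and let $T$ be a tolerance of~$C$ with
$T\cap\alpha=\zero_C$. Then the congruence generated by $T$ also meets
$\alpha$ in~$\zero_C$.
\end{lemma}

\begin{proof}
It is enough to prove that $(T\circ T)\cap\alpha=\zero_C$, as we may then
iterate. Let $x\mathrel{T}z\mathrel{T}y$ with $x\equiv_\alpha y$. Let $t$
be an $n$-ary Taylor term, and write $t_i(w,\vec c)$ for its value with
$w$ in place $i$ and $\vec c$ in the other places. The $i$th Taylor
identity provides $\vec p,\vec q\in\set{x,z}^{n-1}$ such that
\[
t_i(x,\vec p)=t_i(z,\vec q)\mathrel{T}t_i(y,\vec p),
\]
where the second relation holds because $z\mathrel{T}y$ and
$\set{x,z}^2\subseteq T$. The outer elements are also congruent
modulo~$\alpha$, so they are equal. By centrality,
$t_i(x,\vec c)=t_i(y,\vec c)$ for all $\vec c$. This holds for every
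$i<n$, so changing one argument at a time gives
$x=t(x,\dots,x)=t(y,\dots,y)=y$.
\end{proof}

\begin{proposition}\label{P:Square}
Let $C$ be an algebra with a Taylor term such that $\Con C$ is the
four-element Boolean lattice, with central atoms $\alpha$ and~$\beta$. If
$\alpha$ and $\beta$ both restrict to the identity on a subalgebra $A$
of~$C$, then $A$ has only one element.
\end{proposition}

\begin{proof}
A congruence that meets $\alpha$ trivially is contained in~$\beta$. So
Lemma~\ref{L:Tol} gives
\begin{equation}\label{Eq:Tol}
T\cap\alpha=\zero_C\ \Longrightarrow\ T\subseteq\beta,
\quad\text{for every tolerance $T$ of $C$.}
\end{equation}

For $\theta\in\Con C$, let $\Delta_\theta$ be the congruence of $C^2$
generated by the pairs $\seq{\seq{a,a},\seq{b,b}}$ with
$a\equiv_\theta b$. It is contained in $\theta\times\theta$, so
\emph{$\theta$ is a union of $\Delta_\theta$-blocks}. For
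$R\subseteq C^2$, let $[R]\Delta_\theta$ be the union of the
$\Delta_\theta$-blocks that meet~$R$. Since $\Delta_\theta$ is invariant
under the exchange of the two coordinates, $[R]\Delta_\theta$ is a
symmetric subalgebra of $C^2$ whenever $R$ is. Put
$\Delta=\Delta_{\one_C}=\Delta_\alpha\vee\Delta_\beta$.

\smallskip\noindent\textbf{Step 1.}
\emph{$\zero_C$ is a union of $\Delta_\alpha$-blocks.}

The congruence $\Delta_\alpha$ is generated by the tolerance $S$ of $C^2$
that consists of all pairs
\[
\bigl\langle\seq{s(\vec a,\vec c),s(\vec a,\vec d)},\
\seq{s(\vec b,\vec c),s(\vec b,\vec d)}\bigr\rangle,
\quad\text{where $s$ is a term and $\vec a\equiv_\alpha\vec b$.}
\]
By \eqref{Eq:Central}, two $S$-related elements with the same first
coordinate are equal. Thus $S$ meets the central congruence
$\zero_C\times\alpha$ trivially, and by Lemma~\ref{L:Tol}, applied
to~$C^2$, so does~$\Delta_\alpha$. Now let
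$\seq{x,y}\equiv_{\Delta_\alpha}\seq{u,u}$. Then
$x\equiv_\alpha u\equiv_\alpha y$, so $\seq{x,y}$ and $\seq{x,x}$ are
congruent modulo both $\Delta_\alpha$ and $\zero_C\times\alpha$. Hence
$x=y$.

\smallskip\noindent\textbf{Step 2.}
\emph{$\alpha$, $\beta$, and $\zero_C$ are unions of $\Delta$-blocks.}

Consider the tolerance $T=[\beta]\Delta_\alpha$ of~$C$. A pair in
$T\cap\alpha$ is $\Delta_\alpha$-congruent to a pair in~$\beta$. The
latter pair also lies in~$\alpha$, hence in~$\zero_C$. So
$T\cap\alpha=\zero_C$ by Step~1, and $T=\beta$ by \eqref{Eq:Tol}.
Therefore $\beta$ is a union of $\Delta_\alpha$-blocks. Being also a union
of $\Delta_\beta$-blocks, it is a union of $\Delta$-blocks. The same holds
for~$\alpha$, by the symmetry of the hypotheses, and hence for
$\zero_C=\alpha\cap\beta$.

\smallskip\noindent\textbf{Step 3.}
\emph{$A$ has only one element.}

The diagonal $\zero_C$ lies in a single $\Delta$-block and meets $A^2$, so
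$T=[A^2]\Delta$ is a tolerance of~$C$. A pair in $T\cap\alpha$ is
$\Delta$-congruent to a pair in~$A^2$. By Step~2 the latter pair lies
in~$\alpha$, hence in~$\zero_C$. So $T\cap\alpha=\zero_C$, again by
Step~2. Now \eqref{Eq:Tol} yields $A^2\subseteq T\subseteq\beta$, while
$\beta$ is the identity on~$A$.
\end{proof}

\section{The diagram $\Bow$}\label{S:Bow}

We recall the diagram of \cite[Section~4]{TuWe}. Its index poset has a
bottom, three atoms, three coatoms, and a top, with every atom below every
coatom. Along the chain through the $i$th atom and the $k$th coatom
($i,k<3$), the diagram reads
\[
\Pow(1)\xrightarrow{\ \xe\ }\Pow(2)\xrightarrow{\ \xf_i\ }
\Pow(3)\xrightarrow{\ \xu_k\ }\Pow(4).
\]
The arrows are the \jzu-embeddings determined as follows. First,
$\xe(\set{0})=\set{0,1}$. Next, the images of $\set{0}$ and $\set{1}$ are,
in this order,
\[
\set{0,1},\ \set{0,2}\text{ under }\xf_0;\qquad
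\set{0,1},\ \set{1,2}\text{ under }\xf_1;\qquad
\set{0,2},\ \set{1,2}\text{ under }\xf_2.
\]
Finally, $\xu_k(\set{k})=\set{k}$, and $\xu_k(\set{j})=\set{j,3}$ for
$j\neq k$. Each $\xu_k$ sends a two-element set $Y$ to $Y\cup\set{3}$, so
the diagram commutes.

As usual, $M_3$ is the five-element lattice with three atoms.

\begin{theorem}\label{T:Main}
Let $\VV$ be a variety in which $\Bow$ has a lifting. Then:
\begin{enumerate}
\item[(i)] there is $U\in\VV$ such that $M_3$ has a $0$,$1$-lattice
embedding into $\Con U$;
\item[(ii)] $\VV$ has no Taylor term;
\item[(iii)] $\VV$ satisfies no nontrivial congruence lattice identity.
\end{enumerate}
\end{theorem}

Items (i) and (iii) make up the theorem of T\r uma and Wehrung.

\section{Proof of Theorem~\ref{T:Main}}\label{S:Proof}

Let $A\to A_i\to B_k\to B$, for $i,k<3$, be a lifting of $\Bow$ in~$\VV$.
For each of its arrows~$f$, the map $\Con f$ is one-to-one and sends
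$\ker f$ to zero, so $f$ is an embedding. We may therefore regard all the
vertices as subalgebras of~$B$ and all the arrows as inclusions. We
identify the congruence lattice of each vertex with the corresponding
vertex of~$\Bow$.

For $x,y\in B$, let $d(x,y)\in\Pow(4)$ be the congruence of $B$ generated
by $\seq{x,y}$. If $x$ and $y$ belong to a vertex~$D$, then $d(x,y)$ is
the image, under the arrow $\Con D\to\Pow(4)$ of~$\Bow$, of the congruence
of~$D$ generated by $\seq{x,y}$.

Let $U$ be the subalgebra of $B$ generated by $A_0\cup A_1\cup A_2$, so
that $U\in\VV$ and $U\subseteq B_k$ for all $k<3$. Let $\alpha$, $\beta$,
$\gamma$ be the restrictions to~$U$ of the congruences $\set{0,1,3}$,
$\set{0,2,3}$, $\set{1,2,3}$ of~$B$.

\begin{lemma}\label{L:M3}
Any two of $\alpha$, $\beta$, $\gamma$ have meet $\zero_U$ and
join~$\one_U$.
\end{lemma}

\begin{proof}
If $\seq{x,y}$ lies in two of them, then $d(x,y)\subseteq\set{k,3}$ for
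some $k<3$. Moreover, $d(x,y)$ is in the range of every~$\xu_j$. The only
nonempty subset of $\set{k,3}$ in the range of $\xu_k$ is $\set{k}$, which
is not in the range of $\xu_j$ for $j\neq k$. Hence $d(x,y)=\varnothing$,
that is, $x=y$.

By the definition of the maps $\xf_i$ and $\xu_k$, the two atoms of
$\Con A_0$ are contained in $\alpha$ and $\beta$, those of $\Con A_1$ in
$\alpha$ and $\gamma$, and those of $\Con A_2$ in $\beta$ and~$\gamma$. So
the join $\theta$ of any two of $\alpha$, $\beta$, $\gamma$ collapses some
$A_i$, and thus~$A$. Since $\xe$ preserves the unit, $\theta$ then
collapses every~$A_j$. The $\theta$-block containing the subalgebra $A$ is
a subalgebra that contains $A_0\cup A_1\cup A_2$, so it is~$U$.
\end{proof}

As $\Con A\cong\Pow(1)$, the algebra $A$ has at least two elements, and so
$\zero_U\neq\one_U$. By Lemma~\ref{L:M3}, the congruences $\zero_U$,
$\alpha$, $\beta$, $\gamma$, $\one_U$ are therefore distinct and form a
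copy of~$M_3$. This proves~(i).

Next, $\alpha$ is central, by the following standard argument (compare
\cite[Lemma~3.2]{TuWe}). Suppose that $\vec a\equiv_\alpha\vec b$ and
$s(\vec a,\vec c)=s(\vec b,\vec c)$. If $\vec d\equiv_\beta\vec c$, then
$s(\vec a,\vec d)$ and $s(\vec b,\vec d)$ are congruent modulo
$\alpha\cap\beta$, hence equal. The same is true with $\gamma$ in place
of~$\beta$. Since $\beta\vee\gamma=\one_U$, every tuple $\vec d$ is reached
from $\vec c$ by finitely many such moves, which gives
\eqref{Eq:Central}. Likewise, $\beta$ is central.

The restrictions of $\alpha$ and $\beta$ to $A_0$ are thus central. They
meet in zero and contain the two atoms of $\Con A_0\cong\Pow(2)$, so they
are those atoms. Both are the identity on~$A$, because
$d(x,y)=\set{0,1,2,3}$ for all distinct $x,y\in A$. Since $A$ has more
than one element, Proposition~\ref{P:Square} shows that $A_0$ has no
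Taylor term. This proves~(ii), and (iii) follows by
Lemma~\ref{L:Taylor}.\qed

\begin{remark}\label{Rk:WD}
It is observed in \cite[Remark~5.3]{TuWe} that $\VV$ cannot have a weak
difference term. This also follows from~(ii), since a variety with a weak
difference term has a Taylor term (see \cite[Theorem~4.8]{KeSz} and the
discussion in \cite[Section~3]{KeKi2}).
\end{remark}

\section{Discussion}\label{S:Disc}

Theorem~\ref{T:Main}(ii) extends the negative answer to Pudl\'ak's
question, given in \cite[Corollary~6.1]{TuWe}, to all varieties with a
Taylor term.

\begin{corollary}
Let $\VV$ be a variety with a Taylor term. No functor $\Phi$ from finite
Boolean \jzu-semilattices with \jzu-embeddings to $\VV$ satisfies
$\Con\Phi(S)\cong S$ naturally in~$S$.
\end{corollary}

The extension is proper. For commutative idempotent groupoids, the
multiplication is a Taylor term, so these groupoids do not lift $\Bow$,
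although arbitrary groupoids do \cite{Gill}. The results of \cite{TuWe}
do not cover this variety. Indeed, it contains the real line with the
operation $(x+y)/2$. That algebra is Abelian and its term operations are
convex combinations, so it has no Mal'cev term. Hence the variety has no
weak difference term.

The same example shows that the affine structure used in \cite{TuWe} is
not available under our hypothesis. Another tempting shortcut is also
closed: a Taylor term does not force Abelian tolerances to generate
Abelian congruences, see the correction \cite{KeKi2} to
\cite[Theorem~3.24]{KeKi}. Lemma~\ref{L:Tol} makes no such assertion. It
only keeps the generated congruence disjoint from a given central
congruence, and the shape of $\Con A_0$ does the rest.

\end{document}
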